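\documentclass[preprint,aps,floats]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ber}{\begin{eqnarray}}
\newcommand{\eer}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sech}{{\rm sech}}

\begin{document}
\title{Current Walls and the Onset of Nonuniform Superfluid Currents
in the Kaon Condensed CFL Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find that the state with uniform Nambu Goldstone currents is not the first to
replace kaon condensed CFL quark matter as the strange quark mass grows. Planar
walls of baryon and hypercharge current, which bind the lightest quasiparticles,
lower the free energy for $m_s^2/4\mu\Delta>\frac23(1-0.0251)$. Uniform currents do
so only above $\frac23(1-0.0226)$, and no static three dimensional texture of the two
currents does so below $\frac23(1-0.0271)$. The uniform current state is a saddle
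point near both ends of the interval in which it was proposed as the ground state,
and the gapless state just beyond that interval is unstable too. We also bound the
onset in color and electrically neutral CFL matter without a kaon condensate. There
the uniform current state is a saddle point from its onset to the gapless point,
although its Meissner masses are real. We use mean field High Density Effective
Theory at leading order in the distance from the gapless point, and omit
electromagnetism in the kaon condensed case.
\end{abstract}
\maketitle

\section{Introduction}

Cold three flavor quark matter at large quark chemical potential $\mu$ is color
flavor locked (CFL), with a gap $\Delta$ \cite{ARW}. The strange quark mass stresses
this state through the parameter $y=m_s^2/4\mu\Delta$. It first induces a neutral kaon
condensate (the CFL$K^0$ phase) \cite{BS,KR}, and at $y=2/3$ it closes the gap of a
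charged quasiparticle \cite{KS,KY}. Gapless quasiparticles tend to make the Meissner
masses imaginary \cite{Cas}. Kryjevski \cite{K} and Sch\"afer \cite{S} proposed that
the system responds by forming currents of Nambu Goldstone bosons (NGBs), following a
mechanism found by Son and Stephanov for cold atoms \cite{SS}. With baryon and
hypercharge currents present, a first order transition was found at
$\epsilon\equiv1-3y/2=0.023$ \cite{K}. Gerhold and Sch\"afer added flavor dependent
gaps and charge neutrality in the CFL phase without a kaon condensate, and showed that
the current state has real Meissner masses \cite{GS}. The same extensions were made
for CFL$K^0$ in \cite{GSK}, where electric neutrality was found to suppress the
current strongly. See \cite{RMP} for a review.

All these calculations take the currents to be constant in space. The solution for
general $\vec x$ dependence was left open in \cite{K}, and states with several
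currents are mentioned as a possibility in \cite{GSK,RMP}. Other systems suggest that
the restriction matters. In two component superconductors, walls on which the gap
changes sign appear before the plane wave state \cite{Mat,NB}. Fermions can be bound
to kinks of a phase \cite{Shei,Sam}. Instabilities at nonzero wave number have been
studied in gapless two flavor quark matter \cite{IF,GHHR}.

In this article we drop the restriction to constant currents. Let $\epsilon_u$ be the
onset of uniform currents, and let $\epsilon_c$ be the supremum of the values of
$\epsilon$ at which some current texture lowers the free energy. We show that
\be
\frac{27\pi^2}{250}\le\frac{\epsilon_c}{\epsilon_u}\le\frac{243\pi^2}{2000},
\label{main}
\ee
that is, the ratio lies between $1.065$ and $1.200$. This holds in the setting of
\cite{K} and in the neutral setting of \cite{GS}. In the former we raise the lower
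bound to $1.114$, which fixes $\epsilon_c$ to within $8\%$. We also show that the
uniform states are linearly unstable at both of the published phase boundaries.

Section II sets up the free energy of a general texture, derives the two bounds in
(\ref{main}), and then examines the stability of the uniform states. Section III
summarizes the results and lists what remains open.

\section{Free Energy of Nonuniform Currents}

\subsection{Setup and Approximations}

We set $\Delta=1$ and make the following approximations.
\begin{itemize}
\item We use High Density Effective Theory in the mean field approximation, at zero
temperature and at leading order in $\Delta/\mu$ and $m_s^2/\mu^2$, as in
\cite{K,GS}.
\item We keep the leading order in $\epsilon$, the gap of the light quasiparticle in
the absence of currents. Currents and shifts of the pairing gaps count as
${\cal O}(\epsilon)$ and gradients as ${\cal O}(\sqrt\epsilon)$. The light mode then
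has a parabolic dispersion relation and the gapped modes give a local quadratic
energy. For constant fields this is the approximation of \cite{K,S,SS}.
\item The background fields are static and free of vortices, and have the color and
flavor structure used in \cite{K} or \cite{GS}. Their $\vec x$ dependence is
otherwise arbitrary.
\end{itemize}

A quark with Fermi velocity $\hat v$ moves along a ray
$\vec x=\vec x_\perp+s\hat v$. After the NGB phases are absorbed into the quark
fields, the backgrounds are diagonal in color and flavor for any $\vec x$ dependence.
The pair of quarks that contains the light mode therefore decouples, with the
Nambu-Gor'kov Hamiltonian
\be
H=\tau_3(-i\partial_s-p_0)+(1+\delta)\,\tau_1-(1-\epsilon)-\hat v\cdot\vec a+\varphi .
\label{H}
\ee
Here $\vec a$ is a gradient of NGB phases, $\delta$ is the shift of the gap of this
pair, and $\varphi$ is a color electric potential. The momentum shift $p_0(\vec x)$ is
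removed by a phase rotation along the ray. At leading order the upper branch of
(\ref{H}) is $\epsilon-\frac12\partial_s^2-\hat v\cdot\vec a+\delta+\varphi$. There is
one such mode for each chirality. The gapped modes contribute the energy density
\be
\frac{\mu^2}{\pi^2}\left(K\,\vec a^{\,2}+K_\Delta\,\delta^2-K_A\,\varphi^2\right).
\label{sea}
\ee
We consider two cases.
\begin{itemize}
\item {\it Case (i): CFL$K^0$ with electromagnetism switched off} \cite{K}. Here
$\epsilon=1-3y/2$, $\delta=\varphi=0$ and $\vec a=-\vec\nabla(\beta+\theta/4)$, where
$\beta$ and $\theta$ are the baryon and hypercharge phases. Their gradient energy, in
units of $\mu^2/\pi^2$, is
$\frac32(\vec\nabla\beta)^2+\frac{21-8\ln2}{216}(\vec\nabla\theta)^2$. Minimizing it
at fixed $\vec a$ gives
\be
K^{-1}=\frac23+\frac{27}{2(21-8\ln2)}=1.5402 .
\ee
\item {\it Case (ii): neutral CFL without a kaon condensate} \cite{GS}. Here
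$\epsilon=1-2y$. In the notation of \cite{GS}, $\vec a=\vec\jmath/2$,
$\delta=\delta_1$ with $\delta_i=\Delta_i-1$, and
$\varphi=(\tilde A_3-\sqrt3\tilde A_8)/2$. Let $\bar\delta$ be the mean of the three
$\delta_i$. The quadratic part of Eqs.~(9) and (10) of \cite{GS} is, in the same
units,
\[
\frac{111-32\ln2}{648}\,\vec\jmath^{\,2}+6\bar\delta^2
+\frac{15-4\ln2}{9}\sum_i(\delta_i-\bar\delta)^2
-\frac{21-8\ln2}{18}(\tilde A_3^2+\tilde A_8^2).
\]
Eliminating the combinations that do not enter (\ref{H}) gives
\be
K^{-1}=\frac{162}{111-32\ln2},\quad
K_\Delta^{-1}=\frac16+\frac{6}{15-4\ln2},\quad
K_A^{-1}=\frac{18}{21-8\ln2}.
\ee
The light mode is electrically neutral. The charged mode that is degenerate with it
at zero current has the local gap $\epsilon+\delta_2+\varphi/2$. Both $\delta_2$ and
$\varphi$ are positive multiples of the density of the light mode. For $\epsilon\ge0$
the charged mode thus stays empty, and every state below is locally neutral.
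\end{itemize}

From here on lengths are in units of $1/(\sqrt2\Delta)$, and $\langle\cdots\rangle$
is the average over $\hat v$. On each ray the light fermions have a one-body density
matrix $0\le\gamma\le1$, which we average over the two chiralities. Its diagonal is
$\rho(\vec x,\hat v)$, and we define
\be
n=\langle\rho\rangle,\qquad \vec J=\langle\hat v\,\rho\rangle .
\ee
The phase space measure of one mode is $(\mu^2/\pi)\langle\int dp/2\pi\rangle$. The
free energy relative to the state without currents is therefore
$(\mu^2/\pi\Delta)F$, where
\ber
F&=&\Big\langle\int d^2x_\perp\Tr(\epsilon-\partial_s^2-\hat v\cdot\vec a
+\delta+\varphi)\gamma\Big\rangle\nonumber\\
&&+\frac1{4GK}\int d^3x\,(K\vec a^{\,2}+K_\Delta\delta^2-K_A\varphi^2),
\qquad G=\frac{\pi}{\sqrt2K}.
\label{F0}
\eer
We minimize over $\vec a$ and $\delta$, and fix $\varphi$ by color neutrality,
$\delta F/\delta\varphi=0$. This gives $\vec a=2G\vec J_L$ and
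\be
F=\Big\langle\int d^2x_\perp\Tr(\epsilon-\partial_s^2)\gamma\Big\rangle
-G\int d^3x\left(\vec J_L^{\,2}+\eta\,n^2\right),\qquad
\eta=\frac K{K_\Delta}-\frac K{K_A}.
\label{F}
\ee
Here $\vec J_L$ is the curl-free part of $\vec J$, including any constant part. We
have $\eta=0$ in case (i) and $\eta=-0.27815$ in case (ii). We treat all
\be
G>0,\qquad -\frac8{25}\le\eta\le0 .
\label{range}
\ee
Sections II.B to II.E use no approximation beyond (\ref{F}).

\subsection{Uniform Currents}

We first recover the known uniform state in a convenient form. Let $\vec a$ point
along $\hat z$ and let $c=\hat v\cdot\hat z$. Each ray carries a Fermi sea, with
$\rho=k/\pi$ and $k^2=(ac+2G\eta n-\epsilon)_+$. The occupied directions form a cap
of depth $w\le2$,
\be
k^2=k_F^2\Big(1-\frac{1-c}{w}\Big),\qquad 1-w\le c\le1 .
\ee
For $\epsilon>0$ this is the only possibility, and $w<1$. Integration gives
$n=wk_F/3\pi$, the kinetic energy density $nk_F^2/5$, and $J=\bar c\,n$ with
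$\bar c=1-2w/5$. The free energy density is
\be
f=\epsilon n-G(\bar c^2+\eta)\,n^2+\frac{36\pi^2}{125(1-\bar c)^2}\,n^3 .
\ee
It is negative for some $n$ and $\bar c$ precisely when $\epsilon<\epsilon_u$, where
\be
\epsilon_u=\frac{125}{144\pi^2}\,G^2\Phi^2,\qquad
\Phi=\max_{0\le\bar c\le1}(1-\bar c)(\bar c^2+\eta).
\label{eu}
\ee
The maximum is at $\bar c_u=(1+\sqrt{1-3\eta})/3$, so that
$\eta=\bar c_u(2-3\bar c_u)$. In the range (\ref{range}) we have
$2/3\le\bar c_u\le4/5$, and the corresponding depth obeys $1/2\le w_u\le5/6$.

The conditions $a=k_F^2/w=2GJ$ and $k_F^2=a+2G\eta n-\epsilon$ give the stationary
states,
\be
k_F=\frac{2G}{3\pi}w^2\bar c,\qquad
\frac{\epsilon}{k_F^2}=\frac{\bar c+\eta}{w\bar c}-1,\qquad
f=\frac n2\Big(\epsilon-\frac{k_F^2}5\Big).
\label{stat}
\ee
Where it is nonnegative, $\epsilon/k_F^2$ decreases with $w$. The minimum for
$\epsilon\le\epsilon_u$ therefore lies on the branch $w\ge w_u$.

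In case (i), Eq.~(\ref{eu}) gives $\epsilon_u=0.022597$, which is the result of
\cite{K}. In case (ii) it gives $\epsilon_u=0.0317$ if we set $\eta=0$, in agreement
with the unrelaxed calculation of \cite{GS}. With the actual $\eta$ it gives
$0.0076$. The values $0.0081$ to $0.0084$ found in \cite{GS} include terms of higher
order in $\epsilon$. We compare states only at the same order.

For $\eta=0$ the uniform states depend on the single variable
$h=-(15\pi/8G)^2\epsilon$ of Son and Stephanov \cite{SS}, and (\ref{stat}) becomes
\be
h=\frac1{16}\,w^3(5-2w)^2(w-1).
\label{hw}
\ee
The current state is the best uniform state for $-0.067<h<0.502$, where $w$ grows
from $5/6$ to $1.61$. For $h>0.502$ the best uniform state is gapless and isotropic,
with no current \cite{SS,S}.

\subsection{Current Walls}

{\it The light fermions move in one dimension, so any well in $-\hat v\cdot\vec a$
binds them.} The current need not fill space in order to gain energy. Consider a
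single wall in the plane $z=0$. On every ray with $c>c_0\ge0$ we place one fermion in
the normalized orbital $\sqrt c\,\psi(z)$, where
\be
\psi=\sqrt{\lambda/2}\;\sech\lambda z,\qquad
\int\psi'^2dz=\frac{\lambda^2}3,\qquad\int\psi^4dz=\frac\lambda3 .
\ee
On a ray $\partial_s=c\,\partial_z$, and an area ${\cal A}$ of the wall corresponds
to $\int d^2x_\perp=c{\cal A}$. Hence $n=N\psi^2$ and $\vec J=\bar c\,n\hat z$, with
\be
N=\frac{1-c_0^2}4,\qquad \bar c=\frac23\,\frac{1+c_0+c_0^2}{1+c_0},\qquad
\frac N{1-\bar c}=\frac{3(1+c_0)^2}{4(1+2c_0)} .
\ee
This current is curl-free, and (\ref{F}) gives
\be
\frac F{\cal A}=N\left[\epsilon+\frac{1+c_0^2}6\lambda^2
-\frac{GN}3(\bar c^2+\eta)\lambda\right].
\ee
As $c_0$ runs from $0$ to $1/\sqrt3$, $\bar c$ runs from $2/3$ to $0.807$. We can
therefore choose $c_0$ in this interval so that $\bar c=\bar c_u$. Minimizing over
$\lambda$, we find that the wall has negative free energy for
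\be
\epsilon<\frac{G^2N^2(\bar c_u^2+\eta)^2}{6(1+c_0^2)}
=\frac3{32}G^2\Phi^2\left[1+\frac{c_0^2(1-3c_0^2)}{(1+2c_0)^2(1+c_0^2)}\right].
\ee
The bracket is at least 1. Comparison with (\ref{eu}) gives
\be
\epsilon_c\ge\frac3{32}G^2\Phi^2=\frac{27\pi^2}{250}\,\epsilon_u ,
\ee
which is the lower bound in (\ref{main}). A stack of well separated walls has
negative free energy per unit volume.

For $\eta=0$ we can do better by letting the orbital depend on $c$. In (\ref{F0}) we
take
\be
\vec a=\hat z\,\frac g{\ell^2}\,\sech^2\frac z\ell,\qquad g=\frac{36}{25},\qquad
\ell=\frac2{5\sqrt\epsilon}.
\label{wall}
\ee
For $c>0$ define $u\in(0,1)$ by $c=gu^2/(1-u)$. Substitution shows that
$\epsilon-c^2\partial_z^2-ca$ has the eigenfunction $\sech^{gu/c}(z/\ell)$, with
eigenvalue $\epsilon-(gu/\ell)^2$. This level is negative for $u>u_0=5/18$, and $c=1$
corresponds to $u_1=5/9$. Filling the negative levels gives
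\ber
\frac F{\cal A}&=&\frac{g^2}{3G\ell^3}
-\frac{g^2}{2\ell^2}\int_{c(u_0)}^1 c\,(u^2-u_0^2)\,dc
=\frac{g^2}{3G\ell^3}-\frac{g^2W}{2\ell^2},\nonumber\\
W&=&\int_{u_0}^{u_1}(1-c^2)\,u\,du=\frac{u_1^2-u_0^2}2-g^2\left[R(u_1)-R(u_0)\right],
\eer
where we integrated by parts, and
\be
R(u)=\int_0^u\frac{t^5dt}{(1-t)^2}
=\frac{u^4}4+\frac{2u^3}3+\frac{3u^2}2+4u+\frac u{1-u}+5\ln(1-u).
\ee
With $R(u_1)=0.018661$ and $R(u_0)=0.000133$ we get $W=0.07732$. The free energy is
negative for $\sqrt\epsilon<\frac35GW$. Since $\sqrt{\epsilon_u}=5\sqrt5\,G/81\pi$
when $\eta=0$,
\be
\frac{\epsilon_c}{\epsilon_u}\ge\left(\frac{243\pi W}{25\sqrt5}\right)^2>1.114
\qquad(\eta=0).
\label{better}
\ee
In case (i) this wall appears at $\epsilon=0.02519$. In physical units its width
$\ell$ is $1.8/\Delta$ and its peak current is $|\vec a|=0.23\Delta$. The phase
$\beta+\theta/4$ jumps by $0.8$ across it.

\subsection{A Bound for Arbitrary Textures}

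We now show that no texture appears much earlier than the walls. We use the sharp
Lieb-Thirring inequality of order $3/2$ \cite{LT,BL}: for a square integrable
$V\ge0$ on the line, the negative eigenvalues $-\kappa_i^2$ of $-\partial_s^2-V$
satisfy
\be
\sum_i\kappa_i^3\le\frac3{16}\int V^2ds .
\label{LT}
\ee
We first turn (\ref{LT}) into a bound on the density by the usual duality argument
\cite{LT}. Let $\epsilon>0$. The inequality of arithmetic and geometric means gives
$\kappa^2-\epsilon\le2\kappa^3/(3\sqrt{3\epsilon})$. Because $0\le\gamma\le1$,
\be
\Tr(\epsilon-\partial_s^2-V)\gamma\ge-\sum_i(\kappa_i^2-\epsilon)_+
\ge-\frac1{8\sqrt{3\epsilon}}\int V^2ds .
\ee
The choice $V=4\sqrt{3\epsilon}\,\rho$ gives, on every ray,
\be
\Tr(\epsilon-\partial_s^2)\gamma\ge2\sqrt{3\epsilon}\int\rho^2ds .
\label{ray}
\ee

Next we bound the interaction energy at a fixed point $\vec x$. Let $c$ be the cosine
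of the angle between $\hat v$ and $\vec J(\vec x)$, and put $\bar c=|\vec J|/n$ and
$d=3(1-\bar c)$. Since $\rho\ge0$, the Schwarz inequality gives
\be
\frac23\,d\,n=\langle\rho\,(c-1+d)\rangle
\le\langle\rho^2\rangle^{1/2}\langle(c-1+d)_+^2\rangle^{1/2}
\le\langle\rho^2\rangle^{1/2}\Big(\frac{d^3}6\Big)^{1/2}.
\ee
Thus $n^2\le\frac98(1-\bar c)\langle\rho^2\rangle$. By the definition of $\Phi$,
\be
\vec J^{\,2}+\eta n^2=(\bar c^2+\eta)\,n^2\le\frac98\,\Phi\,\langle\rho^2\rangle .
\label{ang}
\ee
Finally, $\int\vec J_L^{\,2}\le\int\vec J^{\,2}$ and $d^2x_\perp ds=d^3x$. Inserting
(\ref{ray}) and (\ref{ang}) into (\ref{F}), we obtain
\be
F\ge\Big(2\sqrt{3\epsilon}-\frac98G\Phi\Big)\int d^3x\,\langle\rho^2\rangle .
\label{Fbound}
\ee
This covers all states of finite energy. For extended states, such as crystals, we
apply (\ref{ray}) to $\omega\gamma\omega$, where $0\le\omega\le1$ is a smooth cutoff
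to a large region. The error is a surface term, so (\ref{Fbound}) holds per unit
volume. It follows that
\be
\epsilon_c\le\frac{27}{256}G^2\Phi^2=\frac{243\pi^2}{2000}\,\epsilon_u ,
\ee
which completes the proof of (\ref{main}). In case (i), together with
(\ref{better}),
\be
0.0251<\epsilon_c<0.0271 .
\label{numbers}
\ee

\subsection{Stability of the Uniform States}

The uniform states might still be metastable. To test this, we perturb the Fermi sea
on each ray with the potential $-\alpha\sigma\cos\vec q\cdot\vec x$, where
$\sigma=\hat v\cdot\hat q$ and $\alpha$ is small. The one dimensional Lindhard
function is
\be
\chi=\frac1{2\pi q\sigma}\ln\left|\frac{2k+q\sigma}{2k-q\sigma}\right|,
\ee
and it vanishes on empty rays. The density changes by
$\alpha\sigma\chi\cos\vec q\cdot\vec x$. The mean of $\Tr(-\partial_s^2-k^2)\gamma$
per unit length rises by $\alpha^2\sigma^2\chi/4$. Since the unperturbed state is
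stationary, (\ref{F}) gives at second order
\be
\delta f=\frac{\alpha^2}4X_2\,(1-S),\qquad
S=2G\Big(X_2+\eta\frac{X_1^2}{X_2}\Big),\qquad X_j=\langle\sigma^j\chi\rangle .
\label{S}
\ee
The logarithmic singularity of $\chi$ does no harm. We may generate the perturbation
by a unitary transformation of $\gamma$ and omit particle-hole pairs with energy
below a cutoff. The generator is then bounded and the expansion in $\alpha$ is
regular. The $X_j$ converge as the cutoff is removed. Hence {\it the state is not a
local minimum if $S>1$ for some $\vec q$.}

{\bf Modulation along the current.} This is an instability of the Peierls type. Take
$\vec q\parallel\hat z$ and $w<1$. Put $r=(1-w)/w$ and $k=k_Ft$, so that
$c=w(r+t^2)$. Choose $t_1,t_2\in(0,1]$ with $t_1t_2=r$, and set
$q=2k_F/[w(t_1+t_2)]$. Then $qc\pm2k=qw(t\pm t_1)(t\pm t_2)$. Using (\ref{stat}) to
eliminate $G$, we find
\ber
2GX_1&=&\frac{3(t_1+t_2)}{4\bar c}\sum_{i=1,2}I_0(t_i),\nonumber\\
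2GX_2&=&\frac{3w(t_1+t_2)}{4\bar c}\sum_{i=1,2}\left[rI_0(t_i)+I_1(t_i)\right],
\label{X}
\eer
where $I_j(t)=\int_0^1x^{2j+1}\ln|(x+t)/(x-t)|\,dx$. Explicitly,
\be
I_0=t+\frac{1-t^2}2\ln\left|\frac{1+t}{1-t}\right|,\qquad
I_1=\frac t6+\frac{t^3}2+\frac{1-t^4}4\ln\left|\frac{1+t}{1-t}\right| .
\ee
For $w\ge1/2$ we may take $t_1=1$ and $t_2=r$, that is $q=2k_F$. Then
\ber
&&S=\frac3{4w^2\bar c}\Big(\xi_2+\eta\frac{\xi_1^2}{\xi_2}\Big),\nonumber\\
&&\xi_1=1+\frac{2w-1}{2w}\ln\frac1{2w-1}\ge1,\qquad
\xi_2=\frac{\xi_1}{2w}+\frac{2w}3-\frac12 .
\label{S2k}
\eer
At fixed $w$, the derivative of $\xi_2+\eta\xi_1^2/\xi_2$ with respect to $\xi_1$ is
at least $1/2w+2w\eta$. This is positive for $w\le5/6$ in the range (\ref{range}). We
therefore obtain a lower bound on $S$ when we replace $\xi_1$ by any smaller value
that is at least 1.

At the onset, $w=w_u$ and $\eta=\bar c\,(6w/5-1)$. Replace $\xi_1$ by 1 and call the
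resulting $\xi_2$ by the name $\zeta$. The condition $S>1$ then holds if
$\zeta^2/\bar c-\frac43w^2\zeta-1+\frac65w>0$. Since
$\zeta^2/\bar c\ge2\zeta-\bar c$, the left side is at least
\be
\frac1w+\frac{34}{15}w-3-\frac89w^2\Big(w-\frac34\Big).
\ee
For $w\le3/4$ this is at least $2\sqrt{34/15}-3>0$. For $3/4\le w\le5/6$ we replace
$1/w$ by its tangent at $3/4$ and obtain the lower bound
$\frac1{30}-(\frac{50}{81}-\frac{22}{45})(w-\frac34)>0$. {\it The uniform current
state is thus linearly unstable at its onset for every $\eta$ in (\ref{range}).}
There (\ref{S2k}) gives $S=1.22$ in case (i) and $S=1.82$ in case (ii).

The instability persists away from the onset. In case (ii), Eq.~(\ref{stat}) shows
that $0\le\epsilon\le\epsilon_u$ implies $0.5379<w<0.63$. On this interval $\xi_1$
increases and exceeds $1.18$. With $\xi_1$ replaced by $1.18$, the quantity
$\xi_2+\eta\xi_1^2/\xi_2$ decreases with $w$, and it equals $0.404$ at $w=0.63$. The
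quantity $\frac43w^2\bar c$ increases with $w$, and it equals $0.396$ there. Hence
$S>1$ for all $0\le\epsilon\le\epsilon_u$.

In case (i) we take $t_1=12/13$, for which $I_0>1.161$ and $I_1>0.7675$. For $t_2$ we
use $I_0\ge0$ and $I_1\ge2t_2/3$. Since $w/\bar c=5/(3+5r)$, Eq.~(\ref{X}) gives
\be
S\ge\frac{15\left(\frac{12}{13}+\frac{13}{12}r\right)(0.7675+1.883\,r)}{4(3+5r)} .
\ee
The right side increases with $r$ and exceeds 1 at $r=1/14$. This covers
$5/6\le w\le14/15$, where by (\ref{hw}) $\epsilon$ falls from $\epsilon_u$ to
$0.497\epsilon_u$. Hence $S>1$ for all $\epsilon_u/2\le\epsilon\le\epsilon_u$.

{\bf Modulation across the current.} Now take $\vec q\perp\hat z$, so that $X_1=0$.
For $Q=q\sqrt{1-c^2}$ the azimuthal average is
\be
\int_0^{2\pi}\frac{d\phi}{2\pi}\cos\phi\,
\ln\left|\frac{2k+Q\cos\phi}{2k-Q\cos\phi}\right|
=\frac4Q\left[k-\sqrt{(k^2-Q^2/4)_+}\right].
\ee
Put $b=q^2/4a<1/2$. In the integral of the square root we change variables to
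$c'=c-b(1-c^2)$. This maps $[-1,1]$ onto itself, turns the square root into $k(c')$,
and has $dc'/dc=\sqrt{1+4bc'+4b^2}$. Therefore
\be
X_2=\frac1{4\pi ab}\int_{-1}^1k(c)\left[1-\frac1{\sqrt{1+4bc+4b^2}}\right]dc .
\ee
We expand in $b$ and use $a=2GJ$. The mean of $c^2$ over the occupied states is
$1-\frac45w+\frac8{35}w^2$, so
\be
S=1-\frac{q^2}{70\,a\,\bar c}\left(35-42w+12w^2\right)+{\cal O}(q^4).
\ee
The value $S=1$ at $q=0$ follows from rotational invariance. The next term is the
bending modulus in the smectic description of plane wave superfluids \cite{Rad}. It
is negative, and the state is unstable to long undulations, for
\be
\frac{21-\sqrt{21}}{12}<w\le2 .
\ee
The lower limit is $w=1.368$. For $\eta=0$ it corresponds by (\ref{hw}) to $h=0.302$.

{\bf The isotropic gapless state.} Here $k$ is the same on all rays, $X_1=0$, and
$X_2=I_0(t)/2\pi q$ with $t=2k/q$. For $\eta=0$ we have $k^2=-\epsilon$, so
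\be
S=\frac{15}{16\sqrt h}\,t\,I_0(t).
\ee
As $q\to0$ this tends to $5/(8\sqrt h)$, which reproduces the screening mass of
\cite{S}. At $t=14/15$, however,
\be
S=\frac7{8\sqrt h}\left(\frac{14}{15}+\frac{29}{450}\ln29\right)
=\frac{1.0065}{\sqrt h}.
\ee
The gapless state is therefore unstable to a standing wave of current for all
$0<h<1.013$.

\subsection{Beyond the Parabolic Dispersion Relation}

In case (i) the uniform state at its onset has $k_F^2=0.23\Delta^2$ in physical
units, which is not very small. We therefore check that the wall still comes first
when the light mode is described by the full Hamiltonian (\ref{H}). We keep
(\ref{sea}), return to the length unit $1/\Delta$, and take $\epsilon=0.0238$.

A quasiparticle with kinetic energy $E$ has momentum
$\sqrt{2E+E^2}\le\sqrt{2E}\,(1+E/4)$. After integration over $E$ and $c$, the energy
gained in a uniform current is at most the parabolic result times
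$1+\frac3{28}(a-\epsilon)$. With $x=a/\epsilon$, the ratio of gain to cost is then at
most
\be
3.766\,\frac{(x-1)^{5/2}}{x^3}\left[1+0.00255\,(x-1)\right].
\ee
The middle factor has its maximum $0.2589$ at $x=6$ and decreases afterwards. On the
intervals $x\le10$, $10\le x\le30$ and $30\le x\le1/\epsilon$ the ratio is thus below
$0.998$, $0.99$ and $0.71$. No uniform current with $a\le\Delta$ lowers the free
energy.

For the wall, put $V=\hat v\cdot\vec a\ge0$ and $p=-i\partial_s$. Eliminating the
component with $\tau_1=-1$ shows that $H$ has the eigenvalue $\epsilon-B$ when
$p\,(2-B+V)^{-1}p+B-V$ has a zero mode. This operator increases with $B$ and is
positive for $B=\max V$. For $B\le4\epsilon$ it is bounded above by $p^2/2M+B-V$,
with $M=1-2\epsilon$. So for every level of the parabolic problem with mass $M$ and
binding energy at most $4\epsilon$, $H$ has a level that is at least as deep. The
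mass $M$ is absorbed by rescaling lengths and replacing $G$ with $\sqrt MG$. The
deepest level of the wall (\ref{wall}) has binding energy $4\epsilon$, because
$u_1=2u_0$. The wall therefore lowers the free energy if $\epsilon<0.02519\,M=0.02399$,
and this holds at $\epsilon=0.0238$.

\section{Conclusions and Outlook}

We have allowed the NGB currents near the gapless point to depend arbitrarily on
position. The first order transition from CFL$K^0$ to uniform currents found in
\cite{K} is preempted by a nonuniform state. In the theory of \cite{K} the onset lies
at
\be
\frac23(1-0.0271)<\frac{m_s^2}{4\mu\Delta}<\frac23(1-0.0251).
\ee
The ratios (\ref{main}) and (\ref{better}) do not depend on the stiffness $K$. They
therefore apply also to the pure kaon current of \cite{S}, and they would survive a
better calculation of $K$ in the kaon background.

For $\eta=0$ the current phase was previously placed at $-0.067<h<0.502$
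\cite{SS,S}. We find that the states without currents fail to be the ground state on
the whole interval $-0.074<h<1.013$, which is about twice as wide. No uniform state,
with or without currents, is the ground state for $-0.074<h\le-0.034$ or for
$0.302<h<1.013$. In neutral CFL matter the uniform current state of \cite{GS} is a
saddle point for all $0\le\epsilon\le\epsilon_u$. This does not conflict with its
real Meissner masses, which test only $q=0$.

These statements concern the leading order functional (\ref{F}). We have not computed
the terms with more derivatives or more fields generated by the gapped modes, which
are of relative order $\epsilon$. In case (ii) the higher order terms kept in
\cite{GS} shift $\epsilon_u$ by an amount comparable to the gain from the walls. The
more robust result there is the large margin $S=1.82$ in the instability. The point
$h=1$ corresponds to $\epsilon=-0.11$ for a pure kaon current, but to $\epsilon=-0.34$
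in case (i), where the expansion is only qualitative. The bound (\ref{Fbound}) does
not cover vortices, other color and flavor structures, or large changes of the gaps.
Case (i) also requires electromagnetism to be switched off. With it, the density of
the charged light mode of CFL$K^0$ is strongly suppressed \cite{GSK}, and our results
for that case do not apply.

We have not found the exact ground state. A curved or crystalline texture could
appear before the planar wall, although only within the window (\ref{numbers}). The
order of the transition depends on this and on the force between walls, and it
remains open. So does the stability of the uniform current for $-0.034<h<0.302$.

\begin{thebibliography}{99}
\bibitem{ARW} M.~Alford, K.~Rajagopal and F.~Wilczek, Nucl. Phys. B {\bf 537}, 443
(1999).
\bibitem{BS} P.~F.~Bedaque and T.~Sch\"afer, Nucl. Phys. A {\bf 697}, 802 (2002).
\bibitem{KR} D.~B.~Kaplan and S.~Reddy, Phys. Rev. D {\bf 65}, 054042 (2002).
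\bibitem{KS} A.~Kryjevski and T.~Sch\"afer, Phys. Lett. B {\bf 606}, 52 (2005).
\bibitem{KY} A.~Kryjevski and D.~Yamada, Phys. Rev. D {\bf 71}, 014011 (2005).
\bibitem{Cas} R.~Casalbuoni, R.~Gatto, M.~Mannarelli, G.~Nardulli and M.~Ruggieri,
Phys. Lett. B {\bf 605}, 362 (2005).
\bibitem{K} A.~Kryjevski, Phys. Rev. D {\bf 77}, 014018 (2008), hep-ph/0508180.
\bibitem{S} T.~Sch\"afer, Phys. Rev. Lett. {\bf 96}, 012305 (2006), hep-ph/0508190.
\bibitem{SS} D.~T.~Son and M.~A.~Stephanov, Phys. Rev. A {\bf 74}, 013614 (2006),
cond-mat/0507586.
\bibitem{GS} A.~Gerhold and T.~Sch\"afer, Phys. Rev. D {\bf 73}, 125022 (2006),
hep-ph/0603257.
\bibitem{GSK} A.~Gerhold, T.~Sch\"afer and A.~Kryjevski, Phys. Rev. D {\bf 75},
054012 (2007), hep-ph/0612181.
\bibitem{RMP} M.~G.~Alford, A.~Schmitt, K.~Rajagopal and T.~Sch\"afer, Rev. Mod.
Phys. {\bf 80}, 1455 (2008).
\bibitem{Mat} S.~Matsuo, S.~Higashitani, Y.~Nagato and K.~Nagai, J. Phys. Soc. Jpn.
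{\bf 67}, 280 (1998).
\bibitem{NB} D.~Nickel and M.~Buballa, Phys. Rev. D {\bf 79}, 054009 (2009),
arXiv:0811.2400.
\bibitem{Shei} S.-S.~Shei, Phys. Rev. D {\bf 14}, 535 (1976).
\bibitem{Sam} K.~V.~Samokhin, Phys. Rev. B {\bf 86}, 064513 (2012), arXiv:1207.4494.
\bibitem{IF} K.~Iida and K.~Fukushima, Phys. Rev. D {\bf 74}, 074020 (2006),
hep-ph/0603179.
\bibitem{GHHR} I.~Giannakis, D.~Hou, M.~Huang and H.-c.~Ren, hep-ph/0606178.
\bibitem{LT} E.~H.~Lieb and W.~Thirring, in {\it Studies in Mathematical Physics}
(Princeton University Press, 1976), p.~269.
\bibitem{BL} R.~Benguria and M.~Loss, Math. Res. Lett. {\bf 7}, 195 (2000).
\bibitem{Rad} L.~Radzihovsky, Phys. Rev. A {\bf 84}, 023611 (2011), arXiv:1102.4903.
\end{thebibliography}
\end{document}
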